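\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\epsilon}

\begin{document}

\title[Exceptional planar polynomials revisited]{A short proof of a theorem on exceptional planar polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Caullery, Schmidt, and Zhou proved that an exceptional planar polynomial in odd characteristic $p$ whose degree is $1$ modulo $p$ has degree $p^k+1$, and that its next term has degree $0$ or $1$ modulo~$p$. Their proof rests on Leducq's long analysis of the singular points of a plane curve. We give a short proof that does not depend on this analysis and uses no intersection theory. A change of variables leads to a polynomial of degree prime to $p$, to which the classical theorems of Burnside and Schur on permutation groups can be applied.
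\end{abstract}

\maketitle

\section{Introduction and Results}

Let $q$ be a power of a prime $p$. For odd $p$, a polynomial $f\in\F_q[X]$ is \emph{planar} on $\F_q$ if
\[
x\mapsto f(x+\e)-f(x)
\]
permutes $\F_q$ whenever $\e\in\F_q^*$. The notion comes from the work of Dembowski and Ostrom on projective planes~\cite{DemOst}. For $p=2$, one follows Zhou~\cite{Zho} and uses the maps $x\mapsto f(x+\e)+f(x)+\e x$ instead. In both cases $f$ is \emph{exceptional planar} if it is planar on $\F_{q^r}$ for infinitely many~$r$.
\par
For odd $p$, the exceptional planar monomials of degree $d$ were determined by Leducq~\cite{Led} when $d\equiv 1\pmod p$ and by Zieve~\cite{Zie} otherwise. Our purpose is to give a simpler proof of the main theorem of~\cite{CSZ}, which extends Leducq's result to polynomials.
\begin{theorem}[Caullery, Schmidt, Zhou~\cite{CSZ}]
\label{thm:odd}
Let $p$ be odd and let $f\in\F_q[X]$ be a monic exceptional planar polynomial of degree $d\equiv 1\pmod p$. Then $f(X)=X^{p^k+1}+h(X)$, where $k\ge 1$ and $h$ has degree $e<p^k+1$ with $p\mid e$ or $p\mid e-1$.
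\end{theorem}
\par
Here we put $e=0$ if $h=0$. The difficult assertion is that $d=p^k+1$. In~\cite{CSZ} it is deduced from Leducq's theorem on the absolutely irreducible factors of
\begin{equation}
\frac{(X+1)^d-X^d-(Y+1)^d+Y^d}{X-Y}.   \label{eqn:old_curve}
\end{equation}
Leducq sorts the singular points of this curve into eight types, bounds the intersection numbers of putative components at each type, and contradicts B\'ezout's theorem in three ranges of the parameters, with separate calculations for small values. Hernando, McGuire, and Monserrat~\cite{HMM} cover most of these degrees by the same method. Zieve's much shorter argument uses functional decomposition, but it needs $(X+1)^d-X^d$ to have degree prime to $p$, and so it too quotes~\cite{Led} for $d\equiv 1\pmod p$. We know of no earlier proof of this case that avoids the intersection estimates.
\par
The paper~\cite{CSZ} also contains a result in characteristic two.
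\begin{theorem}[Caullery, Schmidt, Zhou~\cite{CSZ}]
\label{thm:even}
Let $p=2$. The degree of an exceptional planar polynomial in $\F_q[X]$ is $1$, $2$, or a multiple of $4$.
\end{theorem}
\par
The original proof of Theorem~\ref{thm:even} is already short, and Bartoli and Schmidt~\cite{BarSch} have since settled characteristic two completely. We include a condensed proof only for completeness.
\par
Our proof of Theorem~\ref{thm:odd} starts by pairing the four terms in the numerator of~\eqref{eqn:old_curve} according to their signs. In suitable projective coordinates, the resulting equation is $H(X)=H(Y)$, where
\[
H(T)=\tfrac12\big((1+T)^d+(1-T)^d\big)-1.
\]
Odd $d$ are easily excluded. For even $d$, the degree of $H$ is $d$, which is prime to $p$. This makes functional decomposition effective in the case that~\cite{Zie} leaves to~\cite{Led}, and the only local information needed is the list of multiplicities of the roots of~$H$. Besides Lucas's theorem on binomial coefficients and standard Galois theory of function fields, we use two classical results.
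\begin{atheorem}[Lang and Weil~\cite{LanWei}]
\label{thm:LW}
An absolutely irreducible polynomial over $\F_q$ in $\nu$ variables has $(1+o(1))\,q^{r(\nu-1)}$ zeros over $\F_{q^r}$ as $r\to\infty$.
\end{atheorem}
\begin{atheorem}[{Burnside and Schur, see~\cite[\S11 and \S25]{Wie}}]
\label{thm:BS}
If a primitive permutation group of degree $n$ contains an $n$-cycle and is not doubly transitive, then $n$ is prime and the points can be identified with $\F_n$ so that the group consists of maps $z\mapsto az+b$.
\end{atheorem}
\par
Theorem~\ref{thm:BS} does not depend on the classification of finite simple groups. Its application to polynomials is due to Fried~\cite{Fri}; see also Turnwald~\cite{Tur}.
\par
We apply Theorem~\ref{thm:LW} through a weighted form of an argument of Aubry, McGuire, and Rodier~\cite{AMR}, versions of which also appear in~\cite{CSZ} and~\cite{BarSch}. If the variables are given nonnegative integer weights, the \emph{leading form} of a nonzero polynomial is the sum of its terms of largest weight. All weights are $1$ unless we say otherwise. A factor is \emph{simple} if it has multiplicity one. Throughout, $K$ is the algebraic closure of $\F_q$.
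\begin{lemma}
\label{lem:leading}
Let $G$ be a nonzero polynomial over $\F_q$ in $\nu$ variables. Suppose that, for some weights, its leading form has a simple absolutely irreducible factor $U$ over $\F_q$. Then $G$ has at least $(1+o(1))\,q^{r(\nu-1)}$ zeros over $\F_{q^r}$.
\end{lemma}
\begin{proof}
Leading forms are multiplicative. Hence, up to scalars, exactly one irreducible factor of $G$ over $K$ has a leading form divisible by $U$. Scale this factor so that one of its coefficients is $1$. By uniqueness it is fixed by the Galois group of $K/\F_q$, so Theorem~\ref{thm:LW} applies to it.
\end{proof}


\section{The odd characteristic case}

Let $p$ be odd and let $f(X)=\sum_{j=0}^da_jX^j\in\F_q[X]$ be monic of degree $d\equiv 1\pmod p$. Linear polynomials are never planar, so we may write
\[
d=mQ+1,\quad\text{where $Q=p^k$, $k\ge 1$, and $p\nmid m$}.
\]
Define
\[
G(X,Y,Z)=\frac{f(Z+X)+f(Z-X)-f(Z+Y)-f(Z-Y)}{2(X^2-Y^2)}.
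\]
Then $G=\sum_{j=2}^da_j\phi_j$, where $\phi_j$ is the form
\begin{equation}
\phi_j(X,Y,Z)=\sum_{\substack{2\le i\le j\\ \text{$i$ even}}}\binom{j}{i}\,\frac{X^i-Y^i}{X^2-Y^2}\,Z^{j-i},   \label{eqn:phi}
\end{equation}
which is zero or has degree $j-2$.
\begin{lemma}
\label{lem:criterion}
If $f$ is exceptional planar, then there are no weights for which the leading form of $G$ has a simple absolutely irreducible factor over $\F_q$.
\end{lemma}
\begin{proof}
Let $f$ be planar on $\F_{q^r}$ and let $(x,y,z)$ be a zero of $G$ over $\F_{q^r}$. With $\e=x-y$, the map $t\mapsto f(t+\e)-f(t)$ takes the same value at $z+y$ and at $z-x$. Therefore $y=\pm x$. The polynomial
\[
G(X,\pm X,Z)=\frac{f'(Z+X)-f'(Z-X)}{4X}
\]
is nonzero because $f'$ is not constant. Thus $G$ has only $O(q^r)$ zeros over $\F_{q^r}$ for infinitely many $r$, and Lemma~\ref{lem:leading} gives the result.
\end{proof}
\par
The two assertions of Theorem~\ref{thm:odd} are Propositions~\ref{pro:degree} and~\ref{pro:second} below.
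\begin{proposition}
\label{pro:degree}
If $f$ is exceptional planar, then $m=1$.
\end{proposition}
\par
The proof uses two lemmas. The first is a general irreducibility criterion, whose part (i) follows Fried's argument~\cite{Fri}. A polynomial of degree at least~$2$ is \emph{indecomposable} if it is not a composition of two polynomials over~$K$ of smaller degree.
\begin{lemma}
\label{lem:irreducible}
Let $P\in K[T]$ be monic and indecomposable of degree $n$, where $p\nmid n$ and $P(0)=0$. Put $D(X,Y)=(P(X)-P(Y))/(X-Y)$.
\begin{enumerate}[(i)]
\item If $D$ is reducible and $P\ne T^n$, then one root of $P$ is simple and all the remaining roots have a common multiplicity.
\item If $D$ is irreducible and $P(T^2)$ is not a square in $K[T]$, then $D(X^2,Y^2)$ is irreducible.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\Gamma$ be the Galois group of $P(T)-t$ over $K(t)$, acting on the $n$ roots. It is primitive by L\"uroth's theorem, since $P$ is indecomposable. It contains an $n$-cycle, since $P$ is totally and tamely ramified at infinity. It is not doubly transitive, since $D$ is reducible. Hence $\Gamma$ is a group of affine maps of $\F_n$, as in Theorem~\ref{thm:BS}.
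\par
Let $I\le\Gamma$ be the Galois group of $P(T)-t$ over $K((t))$. The orbit lengths of $I$ are the multiplicities of the roots of $P$, whether or not these are divisible by $p$. Indeed, by Hensel's lemma, a root $\theta$ of multiplicity $\mu$ gives a factor of $P(T)-t$ of degree $\mu$ over $K[[t]]$, and this factor is an Eisenstein polynomial in $T-\theta$. As $P\ne T^n$, the group $I$ is intransitive and so contains no nontrivial translation. It therefore embeds in $\F_n^*$ and is cyclic. Thus $I$ fixes a point, and all its other orbits have length $|I|$.
\par
(ii) Suppose that $E=D(X^2,Y^2)$ has a proper irreducible factor $U$. Then $U(-X,-Y)$ is also an irreducible factor of $E$, with the same leading form as $U$ up to sign. The leading form $(X^{2n}-Y^{2n})/(X^2-Y^2)$ of $E$ is square-free, so $U(-X,-Y)=\pm U(X,Y)$. It follows that $U(X,Y)U(-X,Y)$ is even in each variable, say equal to $W(X^2,Y^2)$. This product divides $E^2$, so $W$ is a nonconstant proper divisor of $D^2$, and hence a scalar multiple of $D$. Putting $X=0$, we obtain $P(Y^2)=Y^2E(0,Y)=cY^2U(0,Y)^2$ for some $c\in K$. This is a square, contrary to the hypothesis.
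\end{proof}
\par
The second lemma concerns, for even $d$, the monic even polynomial
\begin{equation}
H(T)=\tfrac12\big((1+T)^d+(1-T)^d\big)-1=\sum_{\substack{2\le i\le d\\ \text{$i$ even}}}\binom{d}{i}T^i.   \label{eqn:H}
\end{equation}
The expansion in its proof is a one-variable analogue of those in~\cite{Led} and~\cite{HMM}. Call $R\in K[T]$ a \emph{component} of $H$ if $R$ is monic, $R(0)=0$, and $H=L(R)$ for some $L\in K[T]$.
\begin{lemma}
\label{lem:H}
Let $d$ be even.
\begin{enumerate}[(i)]
\item Every root of $H$ has multiplicity $1$, $Q$, or $Q+1$. Fewer than $Q$ roots have multiplicity $Q+1$, and $0$ is one of them.
\item A component $R$ of $H$ of degree $s$ lies in $\F_p[T]$ and has no term of degree $s-i$ with $1\le i\le Q$. In particular, $R=T^s$ if $s\le Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\theta$ be a multiple root of $H$, for example $\theta=0$, and put $x=1+\theta$ and $y=1-\theta$. From $H'(\theta)=H(\theta)=0$ we get $x^{mQ}=y^{mQ}$ and $x^d+y^d=2=x+y$, so that $x^{mQ}=y^{mQ}=1$. Hence
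\begin{align*}
2H(\theta+T)&=(x+T)(1+x^{-Q}T^Q)^m+(y-T)(1-y^{-Q}T^Q)^m-2\\
&\equiv m(x^{1-Q}-y^{1-Q})\,T^Q+m(x^{-Q}+y^{-Q})\,T^{Q+1}\pmod{T^{2Q}}.
\end{align*}
The coefficient of $T^{Q+1}$ is $2m(xy)^{-Q}\ne 0$. The coefficient of $T^Q$ vanishes if and only if $(x/y)^{Q-1}=1$. This holds for $\theta=0$, and for at most $Q-1$ values of $\theta$ in all, since $x/y$ determines $\theta$.
\par
(ii) Write $R=T^s+c_1T^{s-1}+\dots+c_{s-1}T$ and $\ell=d/s$. Then $H-R^\ell$ has degree at most $d-s$. For $0<i<s$, the coefficient of $T^{d-i}$ in $H$ is therefore $\ell c_i$ plus an integer polynomial in $c_1,\dots,c_{i-1}$ without constant term. By~\eqref{eqn:H}, it also equals the coefficient of $T^i$ in $H$, which lies in $\F_p$ and, by (i), vanishes for $i\le Q$. Since $p\nmid\ell$, induction on $i$ shows that $c_i\in\F_p$, and that $c_i=0$ for $i\le Q$.
\end{proof}
\par
\begin{proof}[Proof of Proposition~\ref{pro:degree}]
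The leading form of $G$ is $\phi_d$. If $d$ were odd, then $Z$ would be a simple factor of $\phi_d$ by~\eqref{eqn:phi}, contrary to Lemma~\ref{lem:criterion}. So $d$ is even. Then $\phi_d(X,Y,0)=(X^d-Y^d)/(X^2-Y^2)$ is square-free, and hence so is the form $\phi_d$. By Lemma~\ref{lem:criterion}, the polynomial
\begin{equation}
\phi_d(X,Y,1)=\frac{H(X)-H(Y)}{X^2-Y^2}   \label{eqn:curve}
\end{equation}
has no absolutely irreducible factor over $\F_q$.
\par
Since $H$ is a polynomial in $T^2$ and $d\ge 4$, we can write $H=L(R)$ with a component $R=P(T^2)$ for which $P$ is indecomposable. Let $n\ge 2$ be the degree of $P$. We claim that $R=T^{2n}$. Suppose otherwise.
\par
We first find the multiplicities of the roots of $R$. The multiplicity of such a root in $H$ is $\lambda$ times its multiplicity in $R$, where $\lambda$ is the multiplicity of $0$ in~$L$. If all roots of $R$ had multiplicity $Q+1$ in $H$, then, by Lemma~\ref{lem:H}~(i), $R$ would be a power of a monic square-free polynomial of degree less than $Q$. That polynomial would be a component of $H$, so Lemma~\ref{lem:H}~(ii) would give $R=T^{2n}$. Hence some root of $R$ has multiplicity $1$ or $Q$ in $H$, while the root~$0$ has multiplicity $Q+1$. It follows that $\lambda=1$ and that $R$ is not a square. It also follows that $0$ has multiplicity $(Q+1)/2$ in $P$, and that every other root of $P$ has multiplicity $1$, $Q$, or $Q+1$.
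\par
Now let $D$ be as in Lemma~\ref{lem:irreducible}. Since $1<(Q+1)/2<Q$, the root $0$ of $P$ is not simple and shares its multiplicity with no other root. If $D$ were reducible, Lemma~\ref{lem:irreducible}~(i) would therefore give $P=T^{n-1}(T-c)$ with $c\ne 0$. Then $R=T^{2n}-cT^{2n-2}$, which Lemma~\ref{lem:H}~(ii) forbids. So $D$ is irreducible, and
\[
D(X^2,Y^2)=\frac{R(X)-R(Y)}{X^2-Y^2}
\]
is absolutely irreducible by Lemma~\ref{lem:irreducible}~(ii). It divides~\eqref{eqn:curve} and is defined over $\F_p$ by Lemma~\ref{lem:H}~(ii). This contradiction proves the claim.
\par
Thus $2n$ divides the degree of every term of $H$. We finish with a digit argument of the kind used in~\cite{Zie}. If $m>1$, then the base-$p$ digits of $m$ sum to at least $2$, because $p\nmid m$. Hence there are powers $\alpha,\beta>1$ of $p$, possibly equal, such that no digit of $1+\alpha+\beta$ exceeds the corresponding digit of $d$. By~\eqref{eqn:H} and Lucas's theorem, $H$ has terms of the even degrees $1+\alpha$, $1+\beta$, and $\alpha+\beta$. Then $2n$ divides $(1+\alpha)+(1+\beta)-(\alpha+\beta)=2$, although $n\ge 2$. Therefore $m=1$.
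\end{proof}
\par
It remains to treat the second term of $f$. In~\cite{CSZ} this is done by comparing the homogeneous parts of a putative factorisation one at a time. With suitable weights, Eisenstein's criterion is enough.
\begin{proposition}
\label{pro:second}
Let $f(X)=X^{Q+1}+h(X)$ be exceptional planar, where $h$ has degree $e\le Q$. Then $p\mid e(e-1)$.
\end{proposition}
\begin{proof}
Suppose otherwise, so that $e\ge 2$ and $c=a_e\binom{e}{2}\ne 0$. By~\eqref{eqn:phi}, $\phi_{Q+1}$ equals the nonconstant square-free form
\[
\Phi(X,Y)=\frac{X^{Q+1}-Y^{Q+1}}{X^2-Y^2}.
\]
Give $X$ and $Y$ the weight $e-2$, and give $Z$ the larger weight $Q-1$. The polynomial $G-\Phi$ has total degree $e-2$ and contains the term $cZ^{e-2}$, which is thus its only term of largest weight. All terms of $\Phi$ have this same weight $(Q-1)(e-2)$. Hence the leading form of $G$ is $\Phi+cZ^{e-2}$.
\par
For every $j\ge 1$, the polynomial $\Phi+cZ^j$ is absolutely irreducible, by Eisenstein's criterion applied to a linear factor of $\Phi$ in $K[X,Y]$. The same holds for $j=0$, because $\Phi+c$ has the homogenisation $\Phi+cZ^{Q-1}$. The case $j=e-2$ contradicts Lemma~\ref{lem:criterion}.
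\end{proof}


\section{The even characteristic case}

The following proof uses the linear factors found in~\cite{CSZ}, on the plane section considered in~\cite{BarSch}.
\begin{proof}[Proof of Theorem~\ref{thm:even}]
Let $f\in\F_q[X]$ have degree $d=2^vu$, where $v\in\{0,1\}$ and $u\ge 3$ is odd. We must show that $f$ is not exceptional planar. Consider the polynomial
\[
G(X,Y)=1+\frac{f(X+Y)+f(X)+f(Y)+f(0)}{XY}.
\]
If $G(x,\e)=0$, then $t\mapsto f(t+\e)+f(t)+\e t$ takes the same value at $x$ and at $0$. Hence, if $f$ is planar on $\F_{q^r}$, all zeros of $G$ over $\F_{q^r}$ lie on the coordinate axes. There are at most $2d$ such zeros, because $G(0,0)=1$.
\par
The form $\psi=(X+Y)^u+X^u+Y^u$ is divisible exactly once by $X$ and so, by symmetry, exactly once by each of $Y$ and $X+Y$. The leading form of $G$ is a scalar multiple of $\psi^{2^v}/(XY)$. It has the simple factor $X+Y$ if $v=0$ and the simple factor $X$ if $v=1$. By Lemma~\ref{lem:leading}, the number of zeros of $G$ over $\F_{q^r}$ tends to infinity with $r$. Hence $f$ is planar on $\F_{q^r}$ for only finitely many $r$.
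\end{proof}


\end{document}
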